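\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}
\renewcommand{\labelenumi}{\alph{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FKS}{\mathrm{FKS}_\alpha}
\newcommand{\Sine}{\mathrm{Sine}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Weak non-Hermiticity and Hermitian universality]{Universality at weak non-Hermiticity is equivalent to Hermitian universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study almost Hermitian random matrices whose Hermitian part is arbitrary and whose anti-Hermitian part is Gaussian, unitarily invariant or, if eigenvectors are delocalized, a Wigner matrix. Under a mild a priori bound on the trace of the resolvent, we prove that the complex eigenvalues converge locally to the process of Fyodorov, Khoruzhenko and Sommers if and only if the eigenvalues of the Hermitian part converge to the sine process. One implication follows from a transfer theorem, which turns Hermitian local limits, in the bulk or at an edge, into weakly non-Hermitian ones. These are the zeros of an explicit Wiener chaos series. The other implication rests on an inversion formula, which recovers the Hermitian statistics from the complex eigenvalues.
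\end{abstract}
\maketitle

\section{Introduction and Main Results}

Suppose that the anti-Hermitian part of a random matrix is so small that it moves each eigenvalue by about one level spacing. Then the local statistics are neither those of Hermitian nor those of Ginibre matrices. Fyodorov, Khoruzhenko and Sommers \cite{FKS97,FKS} discovered this regime and named it weak non-Hermiticity. For Gaussian matrices they found a family of determinantal point processes connecting the sine process with the Ginibre process. They also argued, by supersymmetry, that the limit is universal, both for matrices with independent entries and for invariant ensembles. Applications to open quantum systems are reviewed in \cite{FS}, and the general universality conjecture is discussed in \cite{AP}.

Rigorous results have so far been obtained model by model. Akemann, Cikovic and Venker \cite{ACV} proved the first one, for Gaussian matrices with a trace constraint. Osman \cite{Osman} treated matrices that have a Gaussian component and obey a multi-resolvent local law, and deduced universality for pairs of Wigner matrices with smooth entry densities. The related problem for planar Coulomb gases is studied in \cite{AB,Ameur}. By contrast, the sine process is known to arise in a very large range of Hermitian models. This raises the question whether weakly non-Hermitian universality is a separate phenomenon at all. We show in this article that it is not: it holds exactly when Hermitian universality holds.

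To be precise, let $\xi(J)$ denote the counting measure of the eigenvalues of a matrix $J$, and $\xi+s$ the translate of a configuration $\xi$. We write $\Rightarrow$ for convergence in distribution, using the vague topology for configurations and locally uniform convergence for analytic functions. Let $\Sine$ be the determinantal process on $\R$ with kernel $\sin\pi(x-y)/\pi(x-y)$. For $\alpha>0$, let $\FKS$ be the determinantal process on $\C$ with kernel
\begin{align}\label{kernel}
K_{\rm weak}(z_1,z_2)=\frac{\sqrt2}{\sqrt\pi\alpha}\,e^{-((\Im z_1)^2+(\Im z_2)^2)/\alpha^2}\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\alpha^2u^2/2+iu(z_1-\bar z_2)}du .
\end{align}
It is invariant under real translations. We fix $\alpha$, put $t:=\alpha^2/4$ and study
\begin{align}\label{model}
J_N:=H_N+i\sqrt t\,W_N,\qquad m_N(z):=\Tr(H_N-z)^{-1},\quad \Im z>0,
\end{align}
where $H_N$ and $W_N$ are random Hermitian $N\times N$ matrices. The matrix $H_N$ is measured in units of the level spacing. Thus, for a matrix $\tilde H_N$ with limiting density $\nu$ and a bulk energy $E$, one takes $H_N=N\nu(E)(\tilde H_N-E)$.

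Throughout, $G$ denotes a GUE matrix with $\E|G_{jk}|^2=1$, of the size required by the context. We consider three kinds of anti-Hermitian parts.
\begin{itemize}
\item[(W1)] \emph{Gaussian.} $W_N=G$ is independent of $H_N$.
\item[(W2)] \emph{Wigner.} $W_N$ is independent of $H_N$. Its entries $W_{jk}$, $j\le k$, are independent and centered, with $\E|W_{jk}|^4\le\mu$ for a constant $\mu\ge3$. For $j<k$ we have $\E|W_{jk}|^2=1$ and $\E W_{jk}^2=0$. Moreover, for each $r>0$, the largest diagonal entry of the spectral projection $1_{[-r,r]}(H_N)$ tends to $0$ in probability.
\item[(W3)] \emph{Invariant.} $W_N=QB_NQ^*$, where $Q$ is a Haar unitary independent of $(H_N,B_N)$ and, in probability,
\begin{align}\label{condB}
N^{-1}\Tr B_N\to0,\qquad N^{-2}\Tr B_N^2\to1,\qquad N^{-1}\|B_N\|\to0 .
\end{align}
\end{itemize}
Hermitian bulk universality is usually stated either at a fixed energy or after averaging over the energy. We allow both versions.
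\begin{itemize}
\item[(H1)] \emph{Fixed energy.} There are $b\in\R$ and $C,\delta>0$ such that for all $T\ge1$
\[\limsup_{N\to\infty}\P\big(|m_N(iT)-b-i\pi|>T^{-\delta}\big)\le CT^{-\delta}.\]
\item[(H2)] \emph{Averaged energy.} $H_N=H_N^0-U_N$, where $U_N$ is independent of $H_N^0$ and uniform on $[-L_N,L_N]$, $L_N\to\infty$, and the sequence $\Tr(H_N^0-iL_N)^{-1}$ is tight. In this case we set $b:=0$.
\end{itemize}

\begin{thrm}[Equivalence of the two universalities]\label{main}
Assume one of \textup{(H1), (H2)} and one of \textup{(W1)--(W3)}. Then
\[\xi(J_N)\Rightarrow\FKS\qquad\text{if and only if}\qquad\xi(H_N)\Rightarrow\Sine .\]
\end{thrm}

\begin{remark}\leavevmode
\begin{enumerate}
\item The law of $H_N$ needs no density, independence, invariance or Gaussian component. In (H2), $H_N^0$ may be deterministic, and the Stieltjes transform only has to be bounded at the single scale on which one averages.
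\item By the converse, weak non-Hermiticity never creates the limit \eqref{kernel}. For instance, if $H_N$ has Poisson or GOE statistics, then $\xi(J_N)$ does not converge to $\FKS$, however large $\alpha$ is.
\item The last condition in \eqref{condB} is needed, since perturbations of finite rank lead to other kernels \cite{FK}.
\item We prove convergence of point processes. Unlike \cite{ACV,Osman}, we do not obtain convergence of correlation functions, and we give no rates.
\end{enumerate}
\end{remark}

Our second result is restricted neither to the sine process nor to the bulk. Let $\mathcal M$ be the set of functions on the upper half plane of the form
\begin{align}\label{defM}
m(z)=c+\sum_j\Big(\frac1{x_j-z}-\frac{x_j}{1+x_j^2}\Big),\qquad c,x_j\in\R,\qquad\sum_j\frac1{1+x_j^2}<\infty .
\end{align}
Let $X_r:=\diag(x_j:|x_j|\le r)$ and $c_r:=\sum_{|x_j|\le r}x_j/(1+x_j^2)$.

\begin{thrm}[Transfer of local limits]\label{transfer}\leavevmode
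\begin{enumerate}
\item For every $m\in\mathcal M$, the process $\xi(X_r+i\sqrt tG)+t(c-c_r)$ converges in distribution, as $r\to\infty$, to a point process $\mathcal Z_t(m)$ on $\C$. Up to the shift $tc$, it is the zero set of the series \eqref{series}.
\item Suppose that $m_N-b_N\Rightarrow m$ for real numbers $b_N$ and a random $m\in\mathcal M$. Assume \textup{(W1)} or \textup{(W2)}, or assume \textup{(W3)} and that $b_N$ is bounded. Then
\[\xi(J_N)-tb_N\Rightarrow\mathcal Z_t(m),\]
where $G$ is taken independent of $m$.
\item In the setting of Theorem \ref{main}, suppose that $\xi(H_N)\Rightarrow\Xi$ for some point process $\Xi=\sum_j\delta_{x_j}$. Then $\xi(X_r+i\sqrt tG)$ converges in distribution to a process $\Phi_t(\Xi)$, and $\xi(J_N)\Rightarrow\Phi_t(\Xi)+tb$.
\end{enumerate}
\end{thrm}

The summability in \eqref{defM} holds for the sine, Airy, Bessel and Pearcey processes, and for the Poisson process. Known Hermitian results can now simply be inserted. We give three examples. Call a potential $V$ one-cut regular if it satisfies assumptions (A1)--(A4) of \cite{BMP}. Thus $V$ is analytic and confining, and its equilibrium density $\nu$ is non-critical, with support $[E_-,E_+]$.

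\begin{cor}\label{examples}\leavevmode
\begin{enumerate}
\item Let $\tilde H_N$ have density proportional to $e^{-N\Tr V(\tilde H)}$ with $V$ one-cut regular, and let $H_N=N\nu(E)(\tilde H_N-E)$ with $E_-<E<E_+$. Then $\xi(J_N)\Rightarrow\FKS$ if $W_N$ is an independent Wigner matrix with the moments in \textup{(W2)}. The same holds if $W_N=B_N$ is any deterministic or independent Hermitian matrix satisfying \eqref{condB}.
\item For the same $\tilde H_N$, there are $\kappa>0$ and $b_N\in\R$ such that the following holds with $H_N=(\kappa N)^{2/3}(\tilde H_N-E_+)$. For every independent Wigner matrix with the moments in \textup{(W2)}, $\xi(J_N)-tb_N$ converges to a limit that depends only on $t$. This is the edge limit of the elliptic Ginibre ensemble, which was computed by Bender \cite{Bender}.
\item Let $\tilde H_N$ be a complex Wigner matrix as in \cite{CMS}, with subgaussian and possibly discrete entries. Let $\nu$ be the semicircle density, $|E|<2$ and $H_N=N\nu(E)(\tilde H_N-E)$. Then $\xi(J_N)\Rightarrow\FKS$ for every independent Wigner matrix with the moments in \textup{(W2)}.
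\end{enumerate}
\end{cor}

We close this section by describing the method and the organization of the article. We use no joint eigenvalue density of $J_N$. Instead, we expand its characteristic polynomial in Wick-ordered principal minors of $W_N$, taken in the eigenbasis of $H_N$. After a recentering, the expansion depends continuously, in mean square, on the sequence $((x_j-i)^{-1})_j\in\ell^2$ built from the eigenvalues of $H_N$. So distant eigenvalues act only through a shift, and only a finite corner of $W_N$ matters. This is shown in Section \ref{sec2} and leads to Theorem \ref{transfer} a), b) in Section \ref{sec3}. In Section \ref{sec4} we control the shift in the bulk and identify $\Phi_t(\Sine)$ from the Gaussian case. The converse is proved in Section \ref{sec5}. It starts from the observation that adding a real multiple of a GUE matrix undoes the effect of an imaginary multiple on holomorphic observables. To use this in infinite volume, we need Gaussian tail bounds for the imaginary parts of the eigenvalues.

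Several ingredients have precedents. The microscopic resolvent as a random Herglotz function, and the ergodic argument in Section \ref{sec4}, come from Aizenman and Warzel \cite{AW}; see also \cite{Sodin}. Orthogonal expansions in principal minors were used outside the spectrum of i.i.d.\ matrices in \cite{BCG}. The Hermitian counterpart of $\mathcal Z_t$ is infinite Dyson Brownian motion, which also depends on more than the limiting configuration \cite{AL}. Gaussian limits for corners of invariant matrices go back to \cite{OV}. The mean value argument in Section \ref{sec5} is related to \cite{HH}. The contour formula used there is due to Br\'ezin and Hikami \cite{BH}, and we derive it with difference operators as in \cite{BC}.

\section{Recentering and Chaos Expansion}\label{sec2}

Let $\eta$ be a standard real Gaussian variable and $\E_\eta$ the expectation over it. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For an $N\times N$ matrix $M$ and $S\subset\{1,\dots,N\}$, let $M_S$ be the principal submatrix and set
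\[w_S(M):=\E_\eta\det(M_S+\eta),\qquad w_\emptyset:=1 .\]

\begin{lemma}\label{wick}\leavevmode
\begin{enumerate}
\item For $X=\diag(x_1,\dots,x_N)$ and any $M$,
\[\det(X+i\sqrt tM-z)=\sum_S(i\sqrt t)^{|S|}w_S(M)\,\E_\eta\prod_{j\notin S}(x_j-z-\sqrt t\eta).\]
\item Let $W$ have independent entries with the moments in \textup{(W2)}, and let $V$ be a fixed unitary matrix. For all $r$ and $\lambda_S\in\C$,
\[\E\Big|\sum_{|S|=r}\lambda_Sw_S(V^*WV)\Big|^2\le(3\mu)^rr!\sum_{|S|=r}|\lambda_S|^2 .\]
If $W=G$, the sum on the left belongs to the $r$-th Wiener chaos.
\end{enumerate}
\end{lemma}

\begin{proof}
With an independent copy $\eta'$ of $\eta$, the right side of a) is the expectation of $\det(X+i\sqrt tM-z-\sqrt t(\eta-i\eta'))$. The law of $\eta-i\eta'$ is rotation invariant, so a) is the mean value property.

For b), regard the $N^2$ entries of $M$ as independent variables and let $\mathcal L:=\frac12\sum_{j,k}\partial_{jk}\partial_{kj}$. On a determinant, $\partial_{jj}^2=0$ and $\partial_{jk}\partial_{kj}=-\partial_{jj}\partial_{kk}$ for $j\neq k$. Hence $\mathcal L\det(M_S+z)=-\frac12\partial_z^2\det(M_S+z)$, and so $w_S(M)=e^{-\mathcal L}\det M_S$. Since $\mathcal L$ commutes with unitary conjugation, the Cauchy--Binet formula gives
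\[\sum_{|S|=r}\lambda_Sw_S(V^*MV)=e^{-\mathcal L}\sum_{|P|=|P'|=r}\lambda_{PP'}\det M_{P,P'},\]
where $(\lambda_{PP'})$ is unitarily equivalent to $\diag(\lambda_S)$. Each minor consists of $r!$ monomials, and different minors share none. The squared moduli of the coefficients of all monomials therefore add up to $r!\sum|\lambda_S|^2$.

No variable occurs twice in these monomials, and $e^{-\mathcal L}$ just replaces each factor $M_{jk}M_{kj}$, $j<k$, by $M_{jk}M_{kj}-1$. At $M=W$, every monomial thus becomes a product of at most $r$ independent centered factors $W_{jj}$, $W_{jk}$, $\overline{W_{jk}}$ or $|W_{jk}|^2-1$, each with second moment at most $\mu$. Group the monomials by the set of unordered pairs $\{j,k\}$ that they involve. Different groups are orthogonal, and each has at most $3^r$ members. This proves the bound. For $W=G$ the products are Wick monomials of degree $r$.
\end{proof}

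We now recenter. Let $\mathcal A\subset\ell^2$ be the closed set of square summable sequences $a_j=(x_j-i)^{-1}$ with $x_j\in\R\cup\{\infty\}$. Note that $\Re a_j=x_j/(1+x_j^2)$ and $\Im a_j=|a_j|^2$. For $a$ supported in $\{1,\dots,N\}$, put $c(a):=\sum_j\Re a_j$ and
\begin{align}
f(z;a,M)&:=\det\big(1+\diag(a)(i\sqrt tM-z+i)\big),\notag\\
F(z;a,M)&:=e^{(z-i)c(a)+tc(a)^2/2}f(z+tc(a);a,M).\label{defF}
\end{align}
On the support of $a$ we have $f=\det(X+i\sqrt tM-z)\prod a_j$. So the zeros of $F$ form the configuration $\xi(X+i\sqrt tM)-tc(a)$. Set
\begin{gather*}
k_j(z):=a_je^{(z-i)\Re a_j},\qquad l_j(z):=(1-a_j(z-i))e^{(z-i)\Re a_j},\\
p_S:=\prod_{j\in S}k_j\prod_{j\notin S}l_j .
\end{gather*}
Lemma \ref{wick} a) and the identity $\E_\eta e^{s\eta}g(\eta)=e^{s^2/2}\E_\eta g(\eta+s)$ yield
\begin{align}\label{series}
F(z;a,M)=\sum_S(i\sqrt t)^{|S|}w_S(M)\,\E_\eta p_S(z+\sqrt t\eta).
\end{align}

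\begin{prop}\label{cont}
There is a continuous function $D$ on $\C\times\mathcal A\times\mathcal A$, depending only on $t$ and $\mu$, with $D(z;a,a)=0$ and the following properties. For $M=V^*WV$ as in Lemma \ref{wick} and $a,a'$ supported in $\{1,\dots,N\}$,
\[\E|F(z;a,M)-F(z;a',M)|^2\le D(z;a,a').\]
Moreover, $D(z;a,a')\le Ce^{|z|^2}$ for $a,a'$ in a compact set.
\end{prop}

\begin{proof}
Use Lemma \ref{wick} b), the inequality $|\sum_ry_r|^2\le2\sum_r2^r|y_r|^2$ and $r!=\int_0^\infty s^re^{-s}ds$. The left side is then at most
\[D:=2\int_0^\infty e^{-s}\,\E_\eta\big(\Pi_{a,a}-2\Re\Pi_{a,a'}+\Pi_{a',a'}\big)(z+\sqrt t\eta,6\mu ts)\,ds,\]
where
\[\Pi_{a,a'}(z,s):=\sum_Ss^{|S|}p_S(z)\overline{p_S'(z)}=\prod_j\big(l_j(z)\overline{l_j'(z)}+sk_j(z)\overline{k_j'(z)}\big).\]
The factors are $1+O(|a_j|^2+|a_j'|^2)$, locally uniformly in $(z,s)$. Hence the product is defined and jointly continuous for all $a,a'\in\mathcal A$. Furthermore
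\begin{align*}
|l_j|^2+s|k_j|^2&=\big(1-2\Re a_j\Re z+|a_j|^2(|z|^2+s-1)\big)e^{2\Re a_j\Re z}\\
&\le\min\big\{e^{|a_j|^2(|z|^2+s)},\,C(1+|z|^2+s)e^{|z|}\big\}.
\end{align*}
On a compact subset of $\ell^2$ the tails $\sum_{j>n}|a_j|^2$ are uniformly small. There we get $\Pi_{a,a}\le C_\e e^{\e(|z|^2+s)}$ for every $\e>0$. Dominated convergence finishes the proof.
\end{proof}

For an entire function $g$, the supremum of $|g|^2$ over a compact set is bounded by a multiple of its integral over a larger one. Mean square bounds which are locally uniform in $z$ therefore also hold for such suprema. We use this without further mention.

Let $G$ be an infinite GUE matrix, and let $a^{[n]}$ be $a$ with all entries of index $j>n$ replaced by $0$. By Proposition \ref{cont},
\[F(\cdot;a,G):=\lim_{n\to\infty}F(\cdot;a^{[n]},G)\]
exists in mean square for all $a\in\mathcal A$ and is continuous in $a$. It is given by \eqref{series}, summed over all finite $S$. By this continuity and the permutation invariance of $G$, its law does not depend on the labeling of $a$. Since $\E\int|F|^2e^{-2|z|^2}d^2z<\infty$, it is almost surely an entire function of order at most $2$.

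\begin{lemma}\label{nonzero}
Almost surely, $F(\cdot;a,G)$ does not vanish identically.
\end{lemma}

\begin{proof}
This is clear for finitely supported $a$, so assume that all $a_j\ne0$. The function $F$ is a multi-affine polynomial in $G_{11},\dots,G_{nn}$. With $c':=c(a^{[n]})$, the coefficient of $G_{11}\cdots G_{nn}$ is
\[e^{(z-i)c'+tc'^2/2}\,F(z+tc';a-a^{[n]},G)\prod_{j\le n}i\sqrt ta_j .\]
Indeed, this follows from \eqref{defF} for the truncations of $a$ and passes to the limit. If this coefficient is not the zero function then, given all other entries, $F\not\equiv0$ for almost all $G_{11},\dots,G_{nn}$. The probability of that event tends to $1$ as $n\to\infty$, because $F(\cdot;a-a^{[n]},G)\to F(\cdot;0,G)=1$.
\end{proof}

\section{Proof of the transfer theorem}\label{sec3}

We recall some standard facts on Herglotz functions, that is, analytic maps of the upper half plane into its closure (see \cite{AW}). Such a function has the form
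\[m(z)=c+\kappa z+\int\Big(\frac1{x-z}-\frac x{1+x^2}\Big)\omega(dx),\qquad c=\Re m(i),\quad\kappa\ge0,\quad\omega\ge0 .\]
Locally uniform convergence is equivalent to convergence of $c$ together with weak convergence of $(1+x^2)^{-1}\omega(dx)+\kappa\delta_\infty$ on $\R\cup\{\infty\}$. The sets $\{m:|m(iT)|\le K\}$ are compact. In particular, a limit of functions in $\mathcal M$ belongs to $\mathcal M$ as soon as $\kappa=0$, and the poles converge vaguely.

For $m\in\mathcal M$ as in \eqref{defM}, label the poles by increasing modulus, let $a_j=(x_j-i)^{-1}$ and define
\begin{align}\label{fm}
f_m(z):=e^{-(z-tc-i)c-tc^2/2}F(z-tc;a,G).
\end{align}
Let $\mathcal Z_t(m)$ be the zero set of $f_m$. Theorem \ref{transfer} a) follows from Lemma \ref{nonzero} and Hurwitz's theorem.

We turn to part b). By conditioning and Skorokhod's representation theorem, we may assume that $H_N$, $B_N$ and $m$ are deterministic and that all the convergences assumed hold deterministically. Label the eigenvalues of $H_N$ so that the associated sequences satisfy $a_j^{(N)}\to a_j$ for each $j$. As $\|a^{(N)}\|^2=\Im m_N(i)$ tends to $\|a\|^2$, we have
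\begin{align}\label{aconv}
a^{(N)}\to a\ \text{ in }\ell^2,\qquad c(a^{(N)})-b_N\to c .
\end{align}
Let $V_N$ be the matrix of eigenvectors of $H_N$ and $M_N:=V_N^*W_NV_N$. By Lemma \ref{nonzero} and Hurwitz's theorem, it suffices to show that
\begin{align}\label{goal}
F(\cdot;a^{(N)},M_N)\Rightarrow F(\cdot;a,G).
\end{align}

\begin{proof}[Proof of Theorem \ref{transfer} b) under \textup{(W1)} and \textup{(W2)}]
Under (W1), $M_N$ is a GUE matrix, and \eqref{goal} follows from the continuity in $a$. Assume (W2). By Proposition \ref{cont}, replacing $a^{(N)}$ by $a^{[n]}$ causes an error which vanishes when first $N\to\infty$ and then $n\to\infty$. If $a$ has finitely many nonzero entries, we stop at that number. The function $F(\cdot;a^{[n]},M)$ is a fixed polynomial in the $n\times n$ corner of $M$. It remains to show that this corner of $M_N$ converges to a GUE matrix.

Let $Y$ be a fixed Hermitian $n\times n$ matrix, extended by zeros, and let $P:=V_NYV_N^*$. Then $\Tr YM_N=\Tr PW_N$ and $\|P\|_2=\|Y\|_2$. The first $n$ eigenvalues of $H_N$ stay bounded, so (W2) gives $\max_{j,k}|P_{jk}|\to0$. Since $\sum_j|P_{jj}|\le\Tr|Y|$, also $\sum_j|P_{jj}|^2\to0$. By Lyapunov's central limit theorem, $\Tr PW_N$ converges to a centered Gaussian variable of variance $\Tr Y^2$, as required.
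\end{proof}

Lemma \ref{wick} b) is not available under (W3). The next lemma replaces it.

\begin{lemma}\label{haar}
Let $a^{(N)}$ be as above, and suppose that $\sum_ja^{(N)}_j=m_N(i)$ is bounded. Let $M_N$ be either $G$, or $QB_NQ^*$ with deterministic $B_N$ satisfying \eqref{condB}. Let $f_{N,r}(z)$ be the part of $f(z;a^{(N)},M_N)$ which is homogeneous of degree $r$ in $M_N$. Then $\E|f_{N,r}(z)|^2\le C4^{-r}$, uniformly for $N\ge16$ and $z$ in a compact set.
\end{lemma}

\begin{proof}
Write $a=a^{(N)}$, and let $\beta_j$ be the eigenvalues of $B_N/N$. Put
\[q_S:=\prod_{j\in S}a_j\prod_{j\notin S}(1-a_j(z-i)),\qquad\beta_S:=\prod_{j\in S}\beta_j .\]
Regard $q=(q_S)_{|S|=r}$ and $\beta=(\beta_S)_{|S|=r}$ as diagonal operators on $\Lambda^r\C^N$. Then
\[f_{N,r}=(i\sqrt tN)^r\Tr\big(q\,\Lambda^rQ\,\beta\,\Lambda^rQ^*\big).\]

We use the classical Lefschetz decomposition. Under conjugation by $\Lambda^rQ$, the space $\End\Lambda^r\C^N$ is the orthogonal sum of inequivalent irreducible subspaces $\mathcal V_k$, $0\le k\le\min(r,N-r)$, of dimensions $d_k=\binom Nk^2-\binom N{k-1}^2$. To describe them, let $\iota_j$ be contraction with the $j$-th basis vector and $\partial Y:=\sum_j\iota_jY\iota_j^*$. This map is equivariant, and $\partial\partial^*-\partial^*\partial=N-2r$ on $\End\Lambda^r\C^N$. The space $\mathcal V_k$ is the image under $(\partial^*)^{r-k}$ of the kernel of $\partial$ in $\End\Lambda^k\C^N$. By the commutation relation, $\partial^{r-k}/(r-k)!$ multiplies squared norms on $\mathcal V_k$ by $n_k:=\binom{N-2k}{r-k}$. It maps different $\mathcal V_l$ to orthogonal spaces, and it maps $q$ to the diagonal operator with entries $\sum_{S\supset T,|S|=r}q_S$, $|T|=k$. Schur orthogonality therefore gives
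\begin{align}\label{schur}
\E|f_{N,r}|^2\le t^r\sum_k\frac{N^{2r}}{d_kn_k^2}\,\sigma_k(q)\sigma_k(\beta),\qquad\sigma_k(q):=\sum_{|T|=k}\Big|\sum_{S\supset T,\,|S|=r}q_S\Big|^2 .
\end{align}
Let $r\ge1$. We have $N^{2r}/(d_kn_k^2)\le(Cr)^{2r}$. This is trivial for $r>N/4$. For $r\le N/4$ it follows from $d_k\ge\frac12(N/r)^{2k}$ and $n_k\ge(N/2r)^{r-k}$.

Next, summing over sets of all sizes,
\[\sum_{S\supset T}\theta^{|S|}q_S=\prod_{j\in T}\theta a_j\prod_{j\notin T}(1+a_j(\theta-z+i)).\]
Parseval's identity on the circle $|\theta|^2=s$ yields, for any $\e>0$,
\[s^r\sigma_k(q)\le\max_{|\theta|^2=s}\prod_j\big(|1+a_j(\theta-z+i)|^2+s|a_j|^2\big)\le C_\e e^{\e s}.\]
In the last step we bounded a fixed number $n$ of factors by polynomials and used $1+x\le e^x$ for the rest. Here $\sum_{j>n}|a_j|^2$ is small and $\sum_{j>n}a_j$ is bounded. This also settles $r=0$. For $r\ge1$, the choice $s=r/\e$ gives $\sigma_k(q)\le C_\e(e\e/r)^r$. In the same way, with $s=r$,
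\[\sigma_k(\beta)\le r^{-r}\exp\Big(2\sqrt r\,\Big|\sum\beta_j\Big|+2r\sum\beta_j^2\Big)\le(C/r)^r .\]
For the GUE the last bound holds in expectation, because $r\le N$, $\sum\beta_j$ is Gaussian with variance $1/N$, and $N^2\sum\beta_j^2$ is $\chi^2_{N^2}$ distributed. So \eqref{schur} is at most $C_\e(C\e)^r$, and we take $\e$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer} b) under \textup{(W3)}]
Passing to subsequences, we may take $b_N=0$. Then \eqref{goal} is equivalent to $f(\cdot;a^{(N)},M_N)\Rightarrow f_m$. The matrix $M_N$ has the law of $QB_NQ^*$. The Weingarten formula \cite{CS} states that, for $d\le N$,
\begin{align}\label{wg}
\E\prod_{l=1}^d(M_N)_{j_lk_l}=\sum_{\pi\in S_d}\kappa_\pi\prod_l\delta_{k_l,j_{\pi(l)}},\qquad\kappa_\pi=\sum_{\sigma\in S_d}\mathrm{Wg}_N(\pi^{-1}\sigma)\prod_{\gamma}\Tr B_N^{|\gamma|},
\end{align}
where $\gamma$ runs over the cycles of $\sigma$, and that $N^d\mathrm{Wg}_N(\sigma)\to1_{\sigma=\mathrm{id}}$. By \eqref{condB}, $\Tr(B_N/N)^l\to1_{l=2}$. Hence $\kappa_\pi$ tends to $1$ if $\pi$ is an involution without fixed points, and to $0$ otherwise. These limits are the coefficients in Wick's formula for $G$. In particular, each fixed corner of $M_N$ converges to a GUE matrix, with all moments.

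Let $g_n(z;M)$ be the right side of \eqref{fm} with $a^{[n]},M$ in place of $a,G$. We claim that, for fixed $n$ and $z\notin\R$,
\begin{align}\label{compare}
\E|f(z;a^{(N)},M_N)-g_n(z;M_N)|^2-\E|f(z;a^{(N)},G)-g_n(z;G)|^2\to0 .
\end{align}
By Lemma \ref{haar}, we may replace $f$ by $\sum_{r\le r_0}f_{N,r}$ with $r_0$ fixed. Let $X$ be the diagonal form of $H_N$. Then $f_{N,r}$ is the bounded number $f_{N,0}$ times a fixed polynomial in the traces $\Tr((X-z)^{-1}M)^l$. So the squared modulus in \eqref{compare} is a finite linear combination, with bounded coefficients, of products of traces $\Tr(Y_1M\cdots Y_lM)$. Each $Y_j$ is $(X-z)^{-1}$, its adjoint, or the projection on one of the first $n$ coordinates. By \eqref{wg}, the expectation of such a product is a sum of the $\kappa_\pi$ times products of traces of nonempty words in the $Y_j$. These traces are bounded, because $\Tr(X-z)^{-1}$ and $\|(X-z)^{-1}\|_2$ are. This proves \eqref{compare}.

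By Lemma \ref{haar}, the convergence in \eqref{compare} is bounded on compact sets, so we may integrate it over $z$. The second term converges to $\E|f_m(z)-g_n(z;G)|^2$, which tends to $0$ locally uniformly as $n\to\infty$. Since $g_n(\cdot;M_N)\Rightarrow g_n(\cdot;G)$ for each $n$, the proof is complete.
\end{proof}

\section{Proof of main theorems in the bulk}\label{sec4}

Call a Herglotz function $m$ \emph{regular} if $m(iT)$ has a finite limit $\gamma+i\pi\rho$ as $T\to\infty$. This forces $\kappa=0$. Call a configuration $\xi$ regular if it is the pole set of a regular $m\in\mathcal M$. Then $m_\xi:=m-\gamma$ depends only on $\xi$, and we set $\Phi_t(\xi):=\mathcal Z_t(m_\xi)$.

\begin{lemma}\label{regular}
If $\xi$ is regular, then $\Tr(X_r-z)^{-1}\to m_\xi(z)$ and $\xi(X_r+i\sqrt tG)\Rightarrow\Phi_t(\xi)$ as $r\to\infty$. For $s\in\R$, the configuration $\xi+s$ is regular, and $\Phi_t(\xi+s)$ has the law of $\Phi_t(\xi)+s$.
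\end{lemma}

\begin{proof}
By Vitali's theorem, $m_\xi(rz)\to i\pi\rho$ locally uniformly in $z$. Hence $r^{-1}\sum_j\delta_{x_j/r}\to\rho\,dx$, weakly after division by $1+x^2$. Therefore
\begin{align*}
m_\xi(z)-\Tr(X_r-z)^{-1}&=m_\xi(ir)+\sum_j\Big(\frac{1_{|x_j|>r}}{x_j-z}-\frac1{x_j-ir}\Big)\\
&\to i\pi\rho+\rho\int\Big(\frac{1_{|x|>1}}x-\frac1{x-i}\Big)dx=0 .
\end{align*}
The locally uniform convergence also shows that $m_\xi(iT-s)\to i\pi\rho$, so $m_{\xi+s}=m_\xi(\cdot-s)$. Now apply Theorem \ref{transfer} b) to $X_r$ and to $X_r+s$.
\end{proof}

\begin{lemma}\label{subseq}
In the setting of Theorem \ref{main}, every subsequence has a further subsequence along which $\xi(H_N)\Rightarrow\Xi$ and $\xi(J_N)\Rightarrow\Phi_t(\Xi)+tb$, where $\Xi$ is almost surely regular.
\end{lemma}

\begin{proof}
Under (H1), the sequence $m_N$ is tight, and any limit $m$ obeys the bound in (H1). By the Borel--Cantelli lemma, $m(iT_l)\to b+i\pi$ almost surely along $T_l=l^{2/\delta}$. As $T_{l+1}/T_l\to1$, the Schwarz--Pick lemma extends this to $T\to\infty$. So $m=m_\Xi+b$ for a regular $\Xi$, and Theorem \ref{transfer} b) applies.

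Assume (H2), and let $m_N^0(z):=\Tr(H_N^0-z)^{-1}$. The function $\Re\sqrt{m_N^0/i}$ is positive, harmonic and comparable to $|m_N^0|^{1/2}$. It dominates its Poisson integral over the line $\Im z=1$. Hence, for $L_N\ge2$,
\[\frac1{2L_N}\int_{-L_N}^{L_N}|m_N^0(u+i)|^{1/2}du\le C|m_N^0(iL_N)|^{1/2}.\]
Thus $m_N=m_N^0(\cdot+U_N)$ is tight. Any limit $m$ is stationary under real translations, since $L_N\to\infty$. The function $g:=1/(m+i)$ is bounded and analytic, so $g(i+iT)$ is the Poisson integral of the stationary process $g(u+i)$. By Birkhoff's theorem, it converges almost surely to the conditional expectation of $g(i)$ given the invariant $\sigma$-field. This limit is not $0$, because $\Im g<0$. So $m=m_\Xi+\gamma$, with $\Xi$ regular and $\gamma$ an invariant random variable. By Theorem \ref{transfer} b) and Lemma \ref{regular}, $\xi(J_N)$ converges to $\Phi_t(\Xi)+t\gamma$, which has the law of $\Phi_t(\Xi+t\gamma)$. Given $\gamma$, the process $\Xi$ is still stationary, so $\Xi+t\gamma$ has the law of $\Xi$.
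\end{proof}

The two lemmas prove Theorem \ref{transfer} c). As $\FKS$ is invariant under real translations, they also reduce Theorem \ref{main} to the following statement.

\begin{prop}\label{key}
The sine process is almost surely regular. If $\Xi$ is an almost surely regular point process, then $\Phi_t(\Xi)$ has the law $\FKS$ if and only if $\Xi$ has the law $\Sine$.
\end{prop}

We use the local law of \cite[Theorem 1.1]{BMP}. Let $V$ be one-cut regular and let $m_V$ be the Stieltjes transform of $\nu$. Then, for $z=E+iy$ with $E\in[E_-,E_+]$ and $y>0$ small,
\begin{align}\label{bmp}
\E\big|N^{-1}\Tr(\tilde H_N-z)^{-1}-m_V(z)\big|\le\frac C{Ny}.
\end{align}
By Markov's inequality this implies (H1) at every bulk energy.

\begin{proof}[Proof of Proposition \ref{key}, direct part]
Let $G_1,G_2$ be independent GUE matrices and $\tau:=1-\pi^2\alpha^2/(2N)$. Consider the elliptic Ginibre matrix
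\[J:=(2N)^{-1/2}\big(\sqrt{1+\tau}\,G_1+i\sqrt{1-\tau}\,G_2\big).\]
The correlation functions of $NJ/\pi$ converge locally uniformly to those of $\FKS$; see \cite{FKS} and \cite[Theorem 3]{ACV} with $\gamma=0$ and $X=0$. Hence $\xi(NJ/\pi)\Rightarrow\FKS$. On the other hand, $NJ/\pi=H_N+i\sqrt tG_2$, where $H_N$ is a rescaled GUE matrix. It satisfies (H1) with $b=0$, and $\xi(H_N)\Rightarrow\Sine$. By Lemma \ref{subseq}, $\Sine$ is regular and $\Phi_t(\Sine)$ has the law $\FKS$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In a), condition (H1) holds by \eqref{bmp}, and $\xi(H_N)\Rightarrow\Sine$ by \cite{DKMVZ}. The eigenvectors are Haar distributed, which gives (W2). By unitary invariance, replacing $B_N$ by $QB_NQ^*$ does not change the law of $\xi(J_N)$, which gives (W3).

In b), write $m_V(z)=m_V(E_+)+\kappa\sqrt{z-E_+}+O(|z-E_+|)$ and put $b_N:=N(\kappa N)^{-2/3}m_V(E_+)$. Then \eqref{bmp} gives
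\[\limsup_{N\to\infty}\E|m_N(iT)-b_N-\sqrt{iT}|\le C/T .\]
So $m_N-b_N$ is tight, and every limit satisfies $m(iT)-\sqrt{iT}\to0$ in probability. This excludes a linear term, and it determines the constant $c$ as a function of the poles. The poles form the Airy process for every $V$ \cite{BEY}. Hence the law of $m$ does not depend on $V$, and Theorem \ref{transfer} b) applies.

In c), \cite[Theorem 2]{CMS} bounds by $C/K$ the probability that the normalized Stieltjes transform at $E+iy$ differs from its limit by more than $K/(Ny)$, provided that $Ny$ exceeds a constant. This gives (H1). Convergence to $\Sine$ at fixed energy is in \cite{BEYY}, and complete delocalization is in \cite{EYY}.
\end{proof}

\section{Proof of the converse}\label{sec5}

It remains to prove the ``only if'' part of Proposition \ref{key}. We shall express the moments of linear statistics of $\Xi$ through the logarithmic derivative of $f_{m_\Xi}$. Write $\langle x\rangle:=\sqrt{1+x^2}$ and
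\[\Omega_n:=\{u\in\C:|\Im u|>n+\langle\Re u\rangle^{3/4}\}.\]
For a meromorphic function $h$, let $Y(h)\le\infty$ be the least positive integer $n$ such that $h$ is analytic on $\Omega_n$ and satisfies $|h(u)|\le|\Im u|$ there. In this section $c$ denotes small positive constants.

Let $\mathcal G$ be the Gevrey class of smooth functions $\varphi$ with compact support in $\R\setminus\{0\}$ such that $\sup|\varphi^{(l)}|\le C^{l+1}l!^{5/4}$ for some $C$ and all $l$. It is dense in $C_c^\infty(\R\setminus\{0\})$. Put $\hat\varphi(x):=\int\varphi(s)e^{isx}ds$, and fix $\varphi_1,\dots,\varphi_k\in\mathcal G$.

\begin{lemma}[Inversion formula]\label{inversion}
There is a functional $\Theta(h)$, defined whenever $Y(h)<\infty$, with the following properties.
\begin{enumerate}
\item $|\Theta(h)|\le Ce^{CY(h)}$. If $Y(h_r)\le n$, $Y(h)\le n$ and $h_r\to h$ on $\Omega_n$, then $\Theta(h_r)\to\Theta(h)$.
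\item If $H$ is a Hermitian matrix of any size and $h(u)=\Tr(u-H-i\sqrt tG)^{-1}$, then
\[\E\,\Theta(h)=\prod_{p=1}^k\Tr\hat\varphi_p(H).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be any complex matrix, $P$ its characteristic polynomial, $G'$ a GUE matrix, $s_p\in\R\setminus\{0\}$ and $\delta_p:=its_p$. Set
\[\mathcal K(u,s):=\prod_p\frac{e^{is_pu_p-ts_p^2/2}}{2\pi i\,\delta_p}\prod_{p<q}\Big(1+\frac{\delta_p\delta_q}{(u_p-u_q+\delta_p)(u_p-u_q-\delta_q)}\Big).\]
We claim that
\begin{align}\label{BH}
\E\prod_p\Tr e^{is_p(J+\sqrt tG')}=\oint\!\cdots\!\oint\mathcal K(u,s)\prod_p\frac{P(u_p+\delta_p)}{P(u_p)}\,du_1\cdots du_k .
\end{align}
Here all contours surround the spectrum of $J$, and for $p<q$ the $p$-th contour surrounds the $q$-th at distance larger than $\max_l|\delta_l|$.

Both sides are entire in $J$, so we may take $J$ Hermitian with distinct eigenvalues $z_j$. Let $\Delta$ be the Vandermonde determinant. By the Harish-Chandra formula, the mean of a symmetric function $\Psi$ of the eigenvalues of $J+\sqrt tG'$ is $\Delta(z)^{-1}\E(\Delta\Psi)(z+\sqrt t\vec\eta)$, where $\vec\eta$ is a standard Gaussian vector. Since $\Delta$ is harmonic, the left side of \eqref{BH} equals $\Delta^{-1}D_k\cdots D_1\Delta$, where
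\[(D_p\Psi)(z):=e^{-ts_p^2/2}\sum_je^{is_pz_j}\Psi(z+\delta_pe_j).\]
By the residue theorem,
\[\frac1\Delta D_p\Big(\Delta\prod_jg(z_j)\Big)=\oint\frac{e^{is_pu-ts_p^2/2}}{2\pi i\,\delta_p}\,\frac{g(u+\delta_p)}{g(u)}\prod_j\Big(g(z_j)\frac{u+\delta_p-z_j}{u-z_j}\Big)du,\]
provided that $g(u+\delta_p)/g(u)$ is analytic inside the contour. The integrand is again a product over $j$. Iterating from $g=1$ gives \eqref{BH}.

Let the $\varphi_p$ be supported in $[-s_0,s_0]$ and let $A:=8t(s_0+1)$. For $n\ge Y(h)$, let $\Gamma_p$ be the boundary of $\Omega_{n+(k+1-p)A}$, oriented positively around $\R$. These curves are at distance at least $A/2$ from each other and from $\partial\Omega_n$. Define
\begin{align*}
I(u)&:=\int_{\R^k}\mathcal K(u,s)\prod_p\varphi_p(s_p)\exp\Big(\int_{u_p}^{u_p+\delta_p}h(v)dv\Big)ds,\\
\Theta(h)&:=\int_{\Gamma_1}\!\cdots\!\int_{\Gamma_k}I(u)\,du .
\end{align*}
Apart from the factors $\varphi_p(s_p)e^{is_pu_p}$, the integrand of $I$ is analytic in $s$ on a fixed complex neighborhood of the support, and it is bounded there by $\exp(C\sum_p|\Im u_p|)$. Integrate by parts $l$ times in the variable $s_p$ for which $|u_p|=:|u|_\infty$ is largest. By Cauchy's estimates and the Gevrey bound, this gains a factor $(Cl^{5/4}/|u|_\infty)^l$. Taking $l=\lfloor c|u|_\infty^{4/5}\rfloor$, we find
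\begin{align}\label{Ibound}
|I(u)|\le C\exp\Big(C\sum_p|\Im u_p|-c|u|_\infty^{4/5}\Big).
\end{align}
On the contours, $|\Im u_p|\le n+C+|u_p|^{3/4}$. Hence the integral converges and is at most $Ce^{Cn}$. By Cauchy's theorem, moving the outermost contour first, it does not depend on $n$. Dominated convergence gives the rest of a).

Now let $h=P'/P$, so that the exponential in $I$ equals $P(u_p+\delta_p)/P(u_p)$. In \eqref{BH}, use the curves $\Gamma_p$ closed by vertical segments far to the left and right, and integrate against $\prod_p\varphi_p(s_p)$. The bound \eqref{Ibound} also holds on these segments, where the ratios are bounded. So the segments can be moved to infinity, and we obtain
\[\Theta(P'/P)=\E_{G'}\prod_p\Tr\hat\varphi_p(J+\sqrt tG').\]
Finally take $J=H+i\sqrt tG$. The matrix $G'+iG$ has independent complex Gaussian entries, so its law is invariant under multiplication by phases. The function $\prod_p\Tr\hat\varphi_p$ is entire and grows at most exponentially. Thus b) is the mean value property.
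\end{proof}

To pass to infinite volume, we need exponential moments of $Y(h)$. We begin with points $u$ at which the resolvent is small.

\begin{lemma}\label{far}
For all $K,\e>0$ there are $\sigma_0,C>0$ with the following property. Let $H$ be Hermitian and $R_0=(H-u)^{-1}$, with $|\Tr R_0|\le K$ and $\sigma:=\|R_0\|_2\le\sigma_0$. Then, with probability at least $1-\e$, the inverse $R:=(H+i\sqrt tG-u)^{-1}$ exists and
\[|\Tr R-\Tr R_0|\le\e,\qquad\|R\|_2\le C\sigma .\]
\end{lemma}

\begin{proof}
We may take $R_0=\diag(d_j)$. Let $\psi(v):=\det(H+i\sqrt tG-u-v)/\det(H-u)$. By Lemma \ref{wick}, its $r$-th chaos component is
\[\psi_r(v)=(i\sqrt t)^r\sum_{|S|=r}w_S(G)\,\E_\eta e_S(v+\sqrt t\eta),\qquad e_S(v):=\prod_{j\in S}d_j\prod_{j\notin S}(1-d_jv).\]
We have $\sum_Ss^{|S|}|e_S(v)|^2\le\exp(2K|v|+\sigma^2|v|^2+\sigma^2s)$. Taking $s=r/\sigma^2$ gives $\E|\psi_r(v)|^2\le C(C\sigma^2)^r$ for $|v|\le2$ and small $\sigma$. By dominated convergence, uniformly as $\sigma\to0$,
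\[\psi_0(v)=\exp\big(-v\Tr R_0+t(\Tr R_0)^2/2\big)+o(1).\]
So, with probability tending to $1$, $|\psi(0)|$ is bounded below and $\Tr R=-\psi'(0)/\psi(0)$ is close to $\Tr R_0$. The gradient with respect to $G$ satisfies $|\nabla\psi(0)|^2=t|\psi(0)|^2\|R\|_2^2$, and $\E|\nabla\psi(0)|^2=\sum_rr\,\E|\psi_r(0)|^2\le C\sigma^2$. Markov's inequality finishes the proof.
\end{proof}

Fix a regular configuration $\xi$. Since $\Im m_\xi(iL)$ is bounded for $L\ge1$, and by Lemma \ref{regular}, there is $K$ such that for all $L\ge1$ and all $r$
\begin{align}\label{K}
\#\{j:|x_j|\le L\}\le KL,\qquad\sum_{|x_j|>L}\frac1{x_j^2}\le\frac KL,\qquad\Big|\sum_{L<|x_j|\le r}\frac1{x_j}\Big|\le K .
\end{align}

\begin{lemma}\label{tails}
Let $h_r(u):=\Tr(u-X_r-i\sqrt tG)^{-1}$. There are $C,c>0$, depending only on $K$ and $t$, such that $\P(Y(h_r)>n)\le Ce^{-cn^2}$ for all $r$ and $n$.
\end{lemma}

\begin{proof}
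Let $C_0$ be a large constant. Consider $u$ such that $y:=|\Im u|$ is large and $L:=(y/C_0)^2\ge2|u|$. Split the matrix into a near block, $|x_j|\le L$, of size $d\le KL$, and a far block. Write $X',G'$ for the near blocks of $X_r,G$, and $g$ for the far-near block of $G$. Let $R''$ be the resolvent of the far block at $u$. By \eqref{K}, the sums over the far block satisfy
\[\Big|\sum(x_j-u)^{-1}\Big|\le2K,\qquad\sum|x_j-u|^{-2}\le4K/L,\]
so Lemma \ref{far} applies to $R''$. The entries of $g$ are standard complex Gaussians independent of $R''$. Hence
\[\E_g\|R''g\|_2^2=\E_g\|g^*R''\|_2^2=d\|R''\|_2^2,\qquad\E_g\|g^*R''g-\Tr R''\|_2^2=d^2\|R''\|_2^2 .\]
Also $\E\|G'\|\le C\sqrt d$. With $C$ independent of $C_0$, we thus have with probability at least $1/2$
\begin{gather*}
|\Tr R''|+\sqrt L\|R''\|_2+\|R''g\|_2+\|g^*R''\|_2\le C,\\
\|G'\|+\|g^*R''g\|\le C\sqrt L=Cy/C_0 .
\end{gather*}
For large $C_0$, the Schur complement $\Sigma:=X'-u+i\sqrt tG'+tg^*R''g$ then satisfies $\|\Sigma^{-1}\|\le2/y$. The full resolvent is
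\[R=\begin{pmatrix}0&0\\0&R''\end{pmatrix}+\begin{pmatrix}1\\-i\sqrt tR''g\end{pmatrix}\Sigma^{-1}\begin{pmatrix}1&-i\sqrt tg^*R''\end{pmatrix}.\]
The second term has rank at most $Ky^2/C_0^2$ and norm at most $C/y$. After fixing $C_0$, we obtain a constant $C_1$ such that, with probability at least $1/2$,
\begin{align}\label{good}
\|R\|\le C_1/y,\qquad\|R\|_2\le C_1,\qquad|\Tr R|\le y/4 .
\end{align}

By the Gaussian isoperimetric inequality, with probability at least $1-e^{-cy^2}$ there is a Hermitian $G_0$ which satisfies \eqref{good} and $\sqrt t\|G-G_0\|_2\le y/(4C_1)$. Let $R$ be the resolvent for $G_0$ at $u$, and $\tilde R$ the one for $G$ at a point $\tilde u$ with $|\tilde u-u|\le1$. For large $y$, a Neumann series shows that $\tilde R$ exists, with $\|\tilde R\|\le2C_1/y$ and $\|\tilde R\|_2\le2C_1$. The resolvent identity gives
\[|\Tr\tilde R-\Tr R|\le\sqrt t\,\|\tilde R\|\|G-G_0\|_2\|R\|_2+\|\tilde R\|_2\|R\|_2\le C .\]
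So $|h_r(\tilde u)|\le|\Im\tilde u|$ on the unit disc around $u$.

Cover $\Omega_n$ by unit discs centered at lattice points. The centers satisfy $y\ge n-1$ and $|u|\le Cy^{4/3}$, so $L\ge2|u|$ holds for large $n$. There are $O(y^{4/3})$ of them at height $y$. A union bound proves the lemma.
\end{proof}

Let $h:=f_{m_\xi}'/f_{m_\xi}$. By Lemma \ref{regular} and Section \ref{sec2}, the normalized characteristic polynomials of $X_r+i\sqrt tG$ converge to $f_{m_\xi}$ locally uniformly, almost surely along a subsequence. Hurwitz's theorem gives $Y(h)\le\liminf Y(h_r)$, so $Y(h)$ also obeys the bound of Lemma \ref{tails}. By Lemma \ref{inversion} a), $1_{Y(h_r)\le n}(\Theta(h_r)-\Theta(h))\to0$ for every $n$. By Lemma \ref{tails}, $\Theta(h_r)$ therefore converges to $\Theta(h)$ in probability, and it is bounded in $L^2$. Lemma \ref{inversion} b) now yields, for every regular $\xi$,
\begin{align}\label{infinite}
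\E\,\Theta(h)=\prod_{p=1}^k\int\hat\varphi_p\,d\xi .
\end{align}

The constants in Lemma \ref{tails} depend on $\xi$, and we know nothing about their distribution under $\Xi$. The integrability needed to average \eqref{infinite} comes instead from the process $\FKS$.

\begin{lemma}\label{fks}
Let $Z=\sum_j\delta_{z_j}$ have the law $\FKS$. Then $\sum_{|\Re z_j|\le L}(u-z_j)^{-1}$ converges in probability, as $L\to\infty$, to a meromorphic function $h_Z$. It satisfies
\[\P(Y(h_Z)>n)\le Ce^{-cn^{9/8}},\]
and $h_Z(\pm iT)\to\mp i\pi$ in probability as $T\to\infty$.
\end{lemma}

\begin{proof}
In this proof write $z_j=x_j+iy_j$. By \eqref{kernel}, the intensity of $Z$ depends only on $y$, is at most $Ce^{-cy^2}$, and has integral $1$ over $y$. The kernel is Hermitian, and $\det(1+B)\le e^{\Tr B}$ for Hermitian trace class $B\ge-1$. Hence, for bounded real $g$ of compact support,
\begin{align}\label{dpp}
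\E e^{\sum g(x_j)}\le\exp\int(e^g-1)dx,\qquad\operatorname{Var}\sum g(x_j)\le\int g^2dx .
\end{align}
So the principal value $S_L:=\sum_{|x_j|>L}1/x_j$ exists in mean square. With $N_L:=\#\{j:|x_j|\le L\}$, we get $\E e^{N_L}\le e^{CL}$ and $\E e^{\pm LS_L}\le e^{CL}$. Let $\mathcal E_n$ be the event that
\begin{gather*}
|y_j|\le\tfrac12(n+\langle x_j\rangle^{3/4})\ \text{ for all }j,\\
N_L\le L^{9/8}\ \text{ and }\ |S_L|\le L^{1/8}\ \text{ for all integers }L\ge n .
\end{gather*}
Then $\P(\mathcal E_n^c)\le Ce^{-cn^{9/8}}$. The limit in the lemma is
\[h_Z(u)=\sum_{|x_j|\le L}\frac1{u-z_j}+\sum_{|x_j|>L}\frac{u-iy_j}{x_j(u-z_j)}-S_L,\]
which does not depend on the integer $L$. Work on $\mathcal E_n$, and let $u\in\Omega_n$, $y=|\Im u|$ and $L=\lceil2|u|\rceil\le Cy^{4/3}$. Every $z_j$ is at distance at least $y/3$ from $u$, so the first sum is at most $3L^{9/8}/y\le Cy^{1/2}$. The terms of the second sum are $O((L+|x_j|^{3/4})/x_j^2)$. Summing over dyadic blocks shows that it converges and is $O(L^{1/8})$. Hence $Y(h_Z)\le n$ on $\mathcal E_n$ for large $n$.

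On $\mathcal E_{\lfloor T\rfloor}$ with $T$ large, replacing $z_j$ by $x_j$ changes $h_Z(\pm iT)$ by at most $C\sum_j|y_j|/(T^2+x_j^2)$, which has mean $O(1/T)$. The principal value of $\sum_j(\pm iT-x_j)^{-1}$ has mean $\mp i\pi$ and variance at most $\pi/T$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}, converse part]
Let $\Xi$ be almost surely regular, and suppose that the zero set $Z$ of $f_{m_\Xi}$ has the law $\FKS$. We first show that its logarithmic derivative $h$ equals $h_Z$. Since $f_{m_\Xi}$ has order at most $2$, Hadamard's theorem gives $h(u)-h_Z(u)=\kappa_1u+\kappa_0$ with random coefficients. Condition on $\Xi$. By \eqref{K}, Lemma \ref{far} applies to $X_r$ at $u=\pm iT$, uniformly in $r$, with $\sigma^2=O(1/T)$. Letting $r\to\infty$ and then $T\to\infty$, we find $h(\pm iT)\to\mp i\pi\rho$ in probability, where $i\pi\rho=m_\Xi(i\infty)$. By Lemma \ref{fks},
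\[\pm i\kappa_1T+\kappa_0\to\mp i\pi(\rho-1)\]
for both signs. Hence $\kappa_1=\kappa_0=0$.

By Lemma \ref{inversion} a) and Lemma \ref{fks}, $\Theta(h)=\Theta(h_Z)$ is integrable. By \eqref{infinite}, its conditional expectation given $\Xi$ is $\prod_p\int\hat\varphi_p\,d\Xi$. So this product is integrable, and
\[\E\prod_{p=1}^k\int\hat\varphi_p\,d\Xi=\E\,\Theta(h_Z).\]
The right side depends only on the law $\FKS$. By the direct part, the same identity holds for the sine process. The variables $\int\hat\varphi\,d\Xi$, $\varphi\in\mathcal G$, thus have the same joint moments as under $\Sine$. If $\varphi(-s)=\overline{\varphi(s)}$, they are real. Under $\Sine$ they have exponential moments, because \eqref{dpp} holds for that process too. Hence their joint laws agree.

Choose a countable family of such $\varphi$ whose complex span is dense in $C_c^\infty(\R\setminus\{0\})$. If two regular configurations give the same values to all the corresponding $\hat\varphi$, then the Fourier transform of their difference is supported at $0$. The difference is then both atomic and a polynomial multiple of Lebesgue measure, so it vanishes. A countable separating family of Borel functions on a standard Borel space generates the Borel $\sigma$-field. Therefore $\Xi$ has the law $\Sine$. This completes the proof of Proposition \ref{key} and of Theorem \ref{main}.
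\end{proof}

\end{document}
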